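# Cluster structures in positroid varieties in the Lagrangian and orthogonal Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every reduced symmetric plabic graph gives a seed for two coordinate rings: that of an open positroid variety in the Lagrangian Grassmannian $LG(n,2n)$, and that of the corresponding variety in the orthogonal Grassmannian $OG(n,2n+1)$. The faces carry Plücker coordinates, except that in the orthogonal case the faces on the axis of symmetry carry Pfaffians. The two seeds are Langlands dual. This proves the analogue in types $B$ and $C$ of the Muller–Speyer conjecture. Following the type $A$ method of Serhiyenko, Sherman-Bennett and Williams, we match a relabeled rectangles seed with a Lie-theoretic seed, and we reach the other graphs by square moves and bridges.

## 1. Introduction

The purpose of this paper is to describe, by means of planar graphs, a cluster structure on every open positroid variety in $LG(n,2n)$ and $OG(n,2n+1)$. For the ordinary Grassmannian, Scott [Sco] showed that Postnikov's plabic graphs [Pos] give seeds. Muller and Speyer [MS16] conjectured that the same holds for all open positroid varieties. Serhiyenko, Sherman-Bennett and Williams [SSBW] proved this for Schubert varieties, and Galashin and Lam [GL23] proved it in general. The structures obtained from different labelings have since been compared in [FSB, Pre, Wu].

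Positroid varieties, that is, projected Richardson varieties, exist in all types [KLS14], and Lam and Williams [LW] studied their combinatorics in the cominuscule case. Karpman and Su [KS] introduced *symmetric* plabic graphs. Karpman showed that they parametrize the positroid varieties of the Lagrangian Grassmannian [Kar18], and she proved a purity theorem for their face labels [Kar20]. Wang [Wan] studied one such graph for the dense stratum, as a step towards cluster duality with the orthogonal Grassmannian. To our knowledge the following question has remained open.

**Problem 1.1.** Does every reduced symmetric plabic graph give a seed for the coordinate ring of its open positroid variety in $LG(n,2n)$? Is there such a description in $OG(n,2n+1)$?

Meanwhile, open Richardson varieties of all types were shown to be cluster varieties [CGGLSS, GLSB]. These theorems play the role that Leclerc's theorem [Lec] played in type $A$: they give a cluster structure, but they do not provide seeds of Plücker coordinates indexed by plabic graphs.

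We answer both parts of Problem 1.1, with the same graphs serving in both types. As consequences we obtain positivity tests for all cells and a sufficient condition for Pfaffians to be compatible cluster variables. We do not treat type $D$, and we do not compare our seeds with those of [CGGLSS, GLSB].

### 1.1. Notation for the isotropic Grassmannians

Fix $n\ge1$ and put $a'=2n+1-a$. For an $n$-subset $I\subset[2n]$ let $I^*=[2n]\setminus\{a':a\in I\}$, and call $I$ *balanced* if $I^*=I$. We write $Kab$ for $K\cup\{a,b\}$.

In type $C$, let $V$ have ordered basis $e_1,\dots,e_{2n}$. In type $B$, insert a vector $e_0$ between $e_n$ and $e_{n+1}$. Give $V$ the bilinear form in which the $j$th basis vector pairs to $(-1)^j$ with the $j$th from the end, and to $0$ with the others. The form is symplectic in type $C$ and symmetric in type $B$. Let $X$ be the variety of isotropic $n$-planes, and let $\mathbf G$ be $Sp(V)$ or $Spin(V)$.

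We use the Chevalley generators
$$E_i=E_{i,i+1}+E_{(i+1)',i'}\ \ (i<n),\qquad E_n=\begin{cases}E_{n,n+1}&\text{in type }C,\\ \sqrt2\,(E_{n,0}+E_{0,n+1})&\text{in type }B,\end{cases}$$
and their transposes. The Weyl group acts on $[2n]$, with last simple reflection $(n\ \ n+1)$.

Let $\Delta_{u\omega_i,v\omega_i}(g)=\Delta_{\omega_i}(\bar u^{-1}g\bar v)$ be the generalized minors [FZ99]. With our generators, the normalized extremal vectors in $\bigwedge^iV$ are standard wedge products. So $\Delta_{u\omega_i,v\omega_i}$ is the ordinary minor with rows $u[i]$ and columns $v[i]$. The exception is $i=n$ in type $B$, where it is a square root of that minor.

We represent a point of $X$ by the first $n$ rows of some $g\in\mathbf G$. Let $\widehat X$ be the cone over $X$ in the embedding given by $\omega_n$, and let $\Delta_I$ be the Plücker coordinate in columns $I\subset[2n]$. In type $B$ it is a quadratic function on $\widehat X$. The linear coordinates are then the Pfaffians $p_I=\Delta_{\omega_n,v\omega_n}$, one for each balanced set $I=v[n]$, and $p_I^2=\Delta_I$.

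A *bounded affine permutation* of period $2n$ is a bijection $f:\mathbb Z\to\mathbb Z$ with $f(a+2n)=f(a)+2n$ and $a\le f(a)\le a+2n$. It is *symmetric* if $f(a)+f(1-a)=2n+1$ for all $a$. In both types the symmetric $f$ index the open positroid varieties $\Pi_f^\circ\subset X$; see Lemmas 3.2 and 3.4. We write $\Pi_f$ for the closure and use hats for cones.

### 1.2. Notation for symmetric plabic graphs

Draw a plabic graph with boundary vertices $1,\dots,2n$ in clockwise order, with $1,\dots,n$ on the right half of the disk. Call the vertical diameter the *mirror*. The graph is *symmetric* if no vertex lies on the mirror and reflection in the mirror preserves the graph while exchanging the two colors. A face is *central* if it meets the mirror. Otherwise it is a *left* or a *right* face.

**Definition 1.2.** Let $G$ be a reduced symmetric plabic graph. Let $I(F)$ be the target label of a face $F$, and let $b_{EF}$ be the signed number of arrows $E\to F$ in the dual quiver. The seed $\Sigma_G$ has one variable $x_F$ for each left or central face, frozen when $F$ is a boundary face. Its variables and exchange matrix $\beta$ are as follows.

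- **Type $C$.** We set $x_F=\Delta_{I(F)}$. We set $\beta_{EF}=2b_{EF}$ if $E$ is left and $F$ is central, and $\beta_{EF}=b_{EF}$ otherwise.
- **Type $B$.** We set $x_F=\Delta_{I(F)}$ for left $F$ and $x_F=p_{I(F)}$ for central $F$. We set $\beta_{EF}=2b_{EF}$ if $E$ is central and $F$ is left, and $\beta_{EF}=b_{EF}$ otherwise.

The principal parts of the two matrices are negative transposes of each other, so the two seeds are Langlands dual.

### 1.3. The main result

Write $\mathcal A(\Sigma)$ and $\mathcal U(\Sigma)$ for the cluster algebra and the upper cluster algebra of a seed, with frozen variables inverted.

**Theorem 1.3.** *Let $X$ be $LG(n,2n)$ or $OG(n,2n+1)$, and let $G$ be a reduced symmetric plabic graph with trip permutation $f$. Then $\Sigma_G$ is a seed in the function field of $\widehat\Pi_f^\circ$, and*
$$\mathbb C[\widehat\Pi_f^\circ]=\mathcal A(\Sigma_G)=\mathcal U(\Sigma_G).$$
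*Graphs with the same trip permutation give mutation equivalent seeds.*

**Example 1.4.** For $n=2$ and the dense stratum, $G$ is a square with four legs. The exchange relations in the two types are
$$\Delta_{13}\Delta_{24}=\Delta_{12}\Delta_{34}+\Delta_{14}^2,\qquad p_{13}p_{24}=p_{12}p_{34}+\Delta_{14}.$$
In type $B$ the choice of the left half matters. The right face has label $23$, and $\Delta_{23}=p_{13}p_{24}+p_{12}p_{34}$ is not invertible on the stratum.

Our strategy comes from [SSBW]. There, a length-additive factorization turns the generalized minors of one Lie-theoretic seed into the relabeled Plücker coordinates of rectangles. Three-term relations then carry the identification to all move-equivalent graphs. We do this for the dense stratum, where the relabeling is what selects the correct half of the graph in type $B$. We then descend to the other strata one bridge at a time.

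**Remark 1.5.** The type $C$ seed is a folding of a type $A$ seed. The type $B$ seed is not obtained in this way: we realize $OG(n,2n+1)$ as the fixed locus of an involution of $Gr_{n+1,2n+2}$, but in general this involution mutates the seeds that we use.

### 1.4. Outline of the paper

Section 2 collects background. Section 3 relates the seeds $\Sigma_G$ to the strata, and Section 4 treats square moves. Section 5 identifies the rectangles seed. Section 6 proves Theorem 1.3, and Section 7 gives applications.

## 2. Background on cluster structures and plabic graphs

### 2.1. Background on cluster structures

Mutation of a seed $(x,\beta)$ at a mutable index $F$ is given by matrix mutation and the relation
$$x_Fx_F'=\prod_Ex_E^{[\beta_{EF}]_+}+\prod_Ex_E^{[-\beta_{EF}]_+}.$$
The algebra $\mathcal U$ consists of the functions that are Laurent polynomials in every seed. The Laurent phenomenon gives $\mathcal A\subset\mathcal U$. Moreover, frozen variables never occur in the denominators of cluster variables [FZ03, Proposition 11.2].

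Call a square skew-symmetrizable matrix $\beta$ *good* if $\mathcal A=\mathcal U$ for every seed whose principal part is the direct sum of $\beta$ and a zero matrix. This property is mutation invariant, and the empty matrix is good [Mul]. The next lemma is a case of Muller's covering argument.

**Lemma 2.1.** *Suppose that the index $k$ has at most one neighbor and that $\beta\setminus k$ is good. If $k$ has a neighbor $j$, suppose also that $\beta\setminus\{j,k\}$ is good. Then $\beta$ is good.*

*Proof.* If $k$ is isolated there is nothing to prove. Otherwise let $\mathcal A_k$ and $\mathcal U_k$ be the algebras obtained by freezing $k$. We have
$$\mathcal A_k\subset\mathcal A[x_k^{-1}]\subset\mathcal U[x_k^{-1}]\subset\mathcal U_k,$$
and the outer terms agree by hypothesis. The same holds for $j$, because freezing $j$ isolates $k$. So each $u\in\mathcal U$ is multiplied into $\mathcal A$ by a power of $x_k$ and by a power of $x_j$.

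The exchange relation at $k$ reads $x_kx_k'=Mx_j^m+M'$, where $M,M'$ are frozen monomials and $m>0$. Hence $x_k$ and $x_j$ generate the unit ideal of $\mathcal A$, and $u\in\mathcal A$. ∎

### 2.2. Background on plabic graphs

We write $\langle J\rangle$ for the Plücker coordinates on an ordinary Grassmannian $Gr_{k,m}$, and $P_h^\circ$ for its open positroid variety with bounded affine permutation $h$. These varieties are the level sets of the functions $Y\mapsto\dim(Y\cap\mathbb C^J)$, where $J$ runs over cyclic intervals.

On $P_h^\circ$, the lexicographically first nonzero Plücker coordinate in the order starting at $a$ is indexed by
$$I_a(h)=\{h(b):b<a\le h(b)\}\bmod m.$$
The variety $P_h^\circ$ is the locus in its closure where all $\langle I_a(h)\rangle$ are nonzero [KLS13].

Our graphs are bipartite, with degree two vertices inserted when needed. Trips turn right at black vertices and left at white ones. The target label of a face consists of the endpoints of the trips that have the face on their left, together with the white lollipops. We use four facts about a reduced graph with trip permutation $h$.

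**(P1)** [Pos, Theorems 13.2 and 13.4] A graph is reduced exactly when it has no closed trip, no trip other than that of a lollipop uses an edge twice, and no two trips pass through two common edges in the same order. Reduced graphs with the same $h$ are related by square moves and by moves at degree two vertices.

**(P2)** [Sco, OPS] The face labels are distinct and pairwise weakly separated: for two labels $I,J$, no four cyclically ordered elements lie alternately in $I\setminus J$ and $J\setminus I$. The boundary face between $a-1$ and $a$ has label $I_a(h)$.

The neighbors of a square face have labels $Kab,Kbc,Kcd,Kda$, with $a,b,c,d$ cyclically ordered. The square move mutates the quiver and exchanges the labels $Kac$ and $Kbd$, which satisfy
$$\langle Kac\rangle\langle Kbd\rangle=\langle Kab\rangle\langle Kcd\rangle+\langle Kbc\rangle\langle Kda\rangle.\tag{2.1}$$

**(P3)** [Kar16; SSBW, §4.1] Call the boundary arc between $a$ and $a+1$ the *arc $a$*, and let $s_a$ be the periodic transposition of $a$ and $a+1$. A *source bridge* on this arc is a new edge joining a white vertex on the leg at $a$ to a black vertex on the leg at $a+1$. A *target bridge* has the opposite colors.

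- If $h(a)>h(a+1)$, adding a source bridge gives a reduced graph for $hs_a$. It has one new face, and the old labels are unchanged.
- If $h^{-1}(a)>h^{-1}(a+1)$, adding a target bridge gives a reduced graph for $s_ah$.

Let $u_a(t)$ add $t$ times column $a$ to column $a+1$, with the usual sign $(-1)^{k-1}$ when $a=m$. If $h(a)>h(a+1)$ and $t\ne0$, then $u_a(t)$ maps $P_h^\circ$ into $P_{hs_a}^\circ$. Indeed, only the ranks of the column intervals $[a+1,b]$ with $h(a+1)\le b<h(a)$ change, and each increases by one.

**(P4)** [MS17, §7] The Plücker coordinates of the faces map their nonvanishing locus in $\widehat P_h^\circ$ isomorphically onto a torus.

### 2.3. A fact about unipotent groups

Let $w=s_{i_1}\cdots s_{i_\ell}$ be a reduced word in the Weyl group of $\mathbf G$, and let $N(w)=N\cap wN^-w^{-1}$, where $N$ is the upper unipotent subgroup. Put $w_k=s_{i_1}\cdots s_{i_k}$ and $D_k=\Delta_{\omega_{i_k},w_k\omega_{i_k}}$. Let $k^-$ and $k^+$ be the previous and next positions of the letter $i_k$. If there is no previous position, set $D_{k^-}=1$. If there is no next position, set $k^+=\infty$ and freeze $k$.

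**Theorem 2.2** ([GLS] in the simply laced case; [GY] at $q=1$ in general). *Consider the seed with variables $D_k$ whose exchange binomial at a mutable $k$ is*
$$D_{k^-}\prod_{k<l<k^+<l^+}D_l^{\,a(l,k)}+D_{k^+}\prod_{l<k<l^+<k^+}D_l^{\,a(l,k)},\qquad a(l,k)=-\langle\alpha_{i_l}^\vee,\alpha_{i_k}\rangle,$$
*with the first monomial giving the positive entries of the matrix. Its cluster variables are regular on $N(w)$, and together with the frozen variables they generate $\mathbb C[N(w)]$.*

## 3. The seed associated to a symmetric plabic graph

### 3.1. The strata as fixed loci

Let $\mathcal E$ be the cyclically ordered set $[2n]$ in type $C$. In type $B$, let it be
$$1,\dots,n,\ 0,\ n+1,\dots,2n,\ \infty,$$
with $0'=0$ and $\infty'=\infty$. Let $Gr$ be the Grassmannian of half-dimensional subspaces of $\mathbb C^{\mathcal E}$, and put $J^*=\mathcal E\setminus\{a':a\in J\}$.

Exchanging $\langle J\rangle$ and $\langle J^*\rangle$ defines an involution $\sigma$ of $\widehat{Gr}$. On subspaces, $\sigma$ is the orthogonal complement for the form on $V$. In type $B$ this form is extended by a vector $e_\infty\perp V$ whose square is the negative of that of $e_0$.

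For $L\in X$, put $Y_L=L$ in type $C$. In type $B$, if $L$ is represented by $g$, let $Y_L$ be spanned by rows $1,\dots,n$ of $g$ and the sum of row $0$ and $e_\infty$. This identifies $X$ with one of the two families of maximal isotropic subspaces of $\mathbb C^{\mathcal E}$, and
$$Y_L\cap V=L,\qquad \langle I\infty\rangle=\Delta_I.$$
The sign in $\langle J^*\rangle=\pm\langle J\rangle$ is constant on each family. Evaluating at $\operatorname{span}(e_1,\dots,e_n,e_0\pm e_\infty)$ shows that it is $+$ on ours and $-$ on the other. So in both types $\widehat X$ maps onto the fixed locus of $\sigma$.

**Lemma 3.1.** *In type $B$ the following hold on $\widehat X$.*

1. *If $Ka$ is balanced, then $\langle Kaa'\rangle=\langle K0\infty\rangle=\sqrt2\,p_{Ka}p_{Ka'}$.*
2. *If $Kab$ is balanced and $a<b\le n$, then $p_{Kab'}p_{Ka'b}=p_{Kab}p_{Ka'b'}+\Delta_{Kaa'}$.*

*Proof.* We have $(Kaa')^*=K0\infty$, and $\langle I0\rangle=\langle I\infty\rangle=p_I^2$ for balanced $I$. So (2.1) for $\infty,a,0,a'$ gives $\langle Kaa'\rangle^2=2p_{Ka}^2p_{Ka'}^2$. Since $\widehat X$ is irreducible, (1) holds up to a constant sign. Both sides are nonnegative on products of elements $\exp(tE_i)$ with $t>0$, and these give a Zariski dense subset of $X$. This fixes the sign.

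For (2), apply (2.1) to $\infty,b,b',a'$ with common set $Ka$:
$$\langle Kab'\infty\rangle\langle Kaba'\rangle=\langle Kab\infty\rangle\langle Kab'a'\rangle+\langle Kaa'\infty\rangle\langle Kabb'\rangle.$$
Substitute (1) and divide by $\sqrt2\,p_{Kab}p_{Kab'}$. ∎

Regard $0$ and $\infty$ as the classes of $n+\frac12$ and $\frac12$ modulo $2n$. Then $\sigma$ takes $P_h^\circ$ to the stratum of the permutation $a\mapsto 2n+1-h(1-a)$. If $\sigma$ preserves $P_h^\circ$, then $h(a)=a+n$ at the half-integer points, and the restriction of $h$ to $\mathbb Z$ is a symmetric $f$. We write $h=\tilde f$, with $\tilde f=f$ in type $C$, and define
$$\Pi_f^\circ=\{L\in X:Y_L\in P_{\tilde f}^\circ\}.$$

**Lemma 3.2.** *The nonempty sets $\Pi_f^\circ$ are the open projected Richardson varieties of $X$. In particular they are irreducible.*

In type $C$ this is due to Karpman [Kar18].

*Proof.* Let $F_\bullet$ and $F^\bullet$ be the standard and opposite flags of $V$. The projected Richardson varieties are the isomorphic images of the open Richardson varieties $R_{v,w}$ with $w$ minimal in its coset [KLS14]. If $L$ lies in the Schubert cell of $w$, the flag over $L$ in the cell of $w$ consists of the spaces $L\cap F_b$. Its position relative to $F^\bullet$ is $v$. Hence $(v,w)$ determines, and is determined by, the numbers $\dim(L\cap F_b\cap F^a)$.

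These are the numbers $\dim(Y_L\cap\mathbb C^J)$ for the intervals $J$ in the ordered basis of $V$. Every other cyclic interval of $\mathcal E$ has the form $J^*$ for such a $J$. Since $Y_L=Y_L^\perp$ and $\mathbb C^{J^*}=(\mathbb C^J)^\perp$, the dimension for $J^*$ is determined by that for $J$. ∎

### 3.2. The variables of the seed

Let $G$ be reduced and symmetric. Reflection takes trips to trips and a face labeled $I$ to the face labeled $I^*$. An edge crossing the mirror joins a vertex to its reflection, so the two trips through it are reflections of each other. By (P1), *each trip crosses the mirror at most once*: otherwise it and its reflection would share two edges in the same order.

In type $C$ put $\widetilde G=G$. In type $B$, add boundary vertices $0$ and $\infty$ at the bottom and top of the mirror and join them along the mirror. Replace each resulting crossing by a square with alternating colors and four legs. The same device appears for the Ising model in [GP].

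Trips go straight through such a square. So the trips of $\widetilde G$ are those of $G$, together with two opposite trips along the mirror. An old trip shares at most one edge with each new trip. Two trips that shared a mirror edge now share two legs of a square, in opposite orders. By (P1), $\widetilde G$ is reduced, with trip permutation $\tilde f$.

In $\widetilde G$, the left faces and the left halves of central faces acquire $\infty$ in their labels, and those on the right acquire $0$. Consecutive central faces have labels $Ka$ and $Ka'$, and the new square between them has label $Kaa'$ or $K0\infty$. Thus on $\widehat X$ the Plücker coordinates of the faces of $\widetilde G$ are, in type $B$:

- $x_F$ for a left face $F$ and for its reflection;
- $x_F^2$ for both halves of a central face $F$;
- $\sqrt2\,x_Ex_F$ for the square between central faces $E$ and $F$.

In type $C$, each face and its reflection simply carry $x_F$.

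**Lemma 3.3.** *If $G$ has trip permutation $f$, then $\Pi_f^\circ$ is nonempty and the $x_F$ are algebraically independent on $\widehat\Pi_f^\circ$. Moreover, $\widehat\Pi_f^\circ$ is the locus in $\widehat\Pi_f$ where the frozen variables are nonzero.*

*Proof.* Give the symbols $x_F$ arbitrary positive values, and assign numbers to the faces of $\widetilde G$ by the rules above. By (P4), there is a unique $Y\in\widehat P_{\tilde f}^\circ$ with these face coordinates.

The point $\sigma Y$ also lies in $\widehat P_{\tilde f}^\circ$, and it has the same face coordinates. This is clear except at a new square with label $J$. There (2.1) gives $\langle J\rangle\langle J^*\rangle=2x_E^2x_F^2$ at $Y$, so $\langle J^*\rangle=\langle J\rangle$. Hence $\sigma Y=Y$, and $Y$ comes from a point of $\widehat\Pi_f^\circ$. So the squares of the functions $x_F$ take all positive values independently.

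Finally, $\Pi_f^\circ$ is closed in $P_{\tilde f}^\circ$. It is therefore the locus in $\Pi_f$ where the coordinates of the boundary faces of $\widetilde G$ are nonzero. These coordinates are the frozen variables or their squares. ∎

### 3.3. Symmetric bridges

The reflection of the arc $i$ is the arc $-i$. Put $r_i=s_is_{-i}$, or $r_i=s_i$ if $i\equiv0,n\pmod{2n}$. For symmetric $f$, the hypotheses of (P3) hold on the arc $i$ exactly when they hold on the arc $-i$. So bridges can be added symmetrically on the arcs $\pm i$. By parity, these arcs are never adjacent.

**Lemma 3.4.** *Every symmetric $f$ is the trip permutation of a reduced symmetric graph. Every such graph can be extended, by symmetric source bridges, to one with trip permutation $a\mapsto a+n$.*

*Proof.* If $f$ has a fixed point modulo $2n$, delete it and its reflection, use induction on $n$, and add two lollipops. Otherwise choose $i$ with $f(i)<f(i+1)$. Then $fr_i$ is bounded and $P^\circ_{fr_i}$ has smaller dimension than $P^\circ_f$. So we may add source bridges to a graph for $fr_i$.

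For the second claim, every symmetric $f$ other than $a\mapsto a+n$ has a descent, where bridges can be added. The number of faces increases and is at most $n^2+1$. ∎

**Lemma 3.5.** *Suppose $f(i)>f(i+1)$. Let $G^+$ be obtained from $G$ by adding source bridges on the arcs $\pm i$, and put $f^+=fr_i$.*

1. *The variables of $\Sigma_{G^+}$ are those of $\Sigma_G$ and one new frozen variable $y$. The exchange binomials of the interior faces of $G$ are unchanged.*
2. *We have $\Pi_f\subset\Pi_{f^+}$, and $y$ vanishes on $\Pi_f$.*

*Proof.* Part (1) follows from (P3), since the edges around interior faces of $G$ are untouched.

On Plücker coordinates one sees that $\sigma$ conjugates $u_a(t)$ to the same operation on the reflected arc. For $i\not\equiv0,n$, the operation $u_i(t)u_{-i}(t)$ therefore commutes with $\sigma$. For $i\equiv0,n$ in type $C$, so does $u_i(t)$.

For $i\equiv0,n$ in type $B$, the arc $i$ is divided into two arcs $\alpha$ and $\gamma$ of $\mathcal E$. Here we use
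$$u_\alpha(t)u_\gamma(2t)u_\alpha(t)=u_\gamma(t)u_\alpha(2t)u_\gamma(t),$$
which also commutes with $\sigma$. In this case $\tilde f(i+\frac12)$ is the average of $f(i)$ and $f(i+1)$. So $\tilde f$ decreases on the three points, and (P3) applies to each factor in turn.

In all cases the operation maps $\Pi_f^\circ$ into $\Pi_{f^+}^\circ$ for $t\ne0$. Letting $t\to0$ gives the inclusion.

The new face on the arc $i$ has label $I_{i+1}(f^+)$. This set is obtained from $I_{i+1}(f)$ by replacing $f(i)$ with the smaller element $f(i+1)$. The same is true after passing to $\tilde f$. The corresponding coordinate is $y$ or $y^2$, and it precedes the first nonzero coordinate on $P^\circ_{\tilde f}$. So it vanishes on $\Pi_f$. ∎

## 4. Symmetric moves and mutation

A *symmetric move* is either a move in the left half together with its reflection, or a square move at a central face with two opposite edges crossing the mirror. Such moves were considered in [Kar18]. We prove the statement that we need.

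**Proposition 4.1.** *Reduced symmetric graphs with the same trip permutation are related by symmetric moves.*

*Proof.* Let $H$ be the left half of $G$. Regard the points $m_1,\dots,m_s$ where edges cross the mirror, listed from top to bottom, as additional boundary vertices. Then $H$ is reduced by (P1), and moves in $H$ give symmetric moves in $G$. No trip of $H$ has both ends on the mirror. Let $a_j$ be the starting point of the trip of $H$ that ends at $m_j$.

Suppose that $a_j$ lies below $a_{j+1}$ on the left semicircle. Then the endpoints of these two trips interlace. By (P1) and (P3), $H$ is move-equivalent to a graph with a target bridge between $m_j$ and $m_{j+1}$. This bridge and its reflection bound a central square. The square move turns the bridge into a source bridge, and so exchanges $a_j$ and $a_{j+1}$.

After finitely many such steps, $a_1,\dots,a_s$ are in order from top to bottom. The trip permutation of $H$ is then determined by $f$. Indeed, the $a_j$ are the left vertices whose trips in $G$ end on the right, and the trip starting at $m_j$ ends at the reflection of $f(a_j)$. The other trips are trips of $G$. Now apply (P1) to the left halves. ∎

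**Proposition 4.2.** *A symmetric square move at a face $F$ mutates $\Sigma_G$ at $F$. The other symmetric moves do not change $\Sigma_G$.*

*Proof.* The second claim is clear. For the first, consider the matrices. In type $C$, $\beta_{EF}$ is the sum of $b_{E_1F}$ over the faces $E_1$ in the reflection orbit of $E$. The two summands from an orbit of size two are equal if $F$ is central, and one of them is zero otherwise. This holds before and after the move, so folding commutes with mutation [FWZ, §4.4].

The type $B$ matrix is $d_E\beta_{EF}/d_F$, where $\beta$ is the type $C$ matrix and $d$ is $2$ on central faces and $1$ on left faces. This rescaling also commutes with mutation.

Now consider the variables. In type $C$ the exchange relation is (2.1). In type $B$, for a left face, it is (2.1) for the same face of $\widetilde G$, where a central neighbor $E$ contributes $x_E^2$.

It remains to treat a central face in type $B$. Its label and those of its two central neighbors are balanced. By (P2), for some $a<b\le n$:

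- the old and new labels are $Kab'$ and $Ka'b$, in some order;
- the central neighbors have labels $Kab$ and $Ka'b'$;
- the other two neighbors have labels $Kaa'$ and $Kbb'$.

The sets $Kbb'\infty$ and $Kaa'0$ are not weakly separated, so they cannot both label faces of $\widetilde G$. Hence the left neighbor has label $Kaa'$, and the exchange relation is Lemma 3.1(2). ∎

## 5. Obtaining the rectangles seed from the Lie-theoretic seed

**Proposition 5.1.** *Let $G$ be a reduced symmetric graph with trip permutation $a\mapsto a+n$. Then every cluster variable of $\Sigma_G$ lies in $\mathbb C[\widehat X]$, and $\mathbb C[\widehat X]\subset\mathcal A(\Sigma_G)$.*

*Proof.* By Section 4 it suffices to treat one graph.

*The graph.* The rectangles seed of $Gr_{n,2n}$ has the labels $J_\varnothing=[n]$ and
$$J(r,c)=[1,n-r]\cup[n-r+c+1,n+c],\qquad 1\le r,c\le n.$$
The frozen labels are $J_\varnothing$ and those with $r=n$ or $c=n$. The arrows go from $(r,c)$ to $(r-1,c)$, $(r,c-1)$ and $(r+1,c+1)$, and from $(1,1)$ to $\varnothing$ [SSBW, §4.2]. A direct check gives $J(r,c)^*=J(c,r)$.

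Let $w_K$ be the longest element of $\langle s_1,\dots,s_{n-1}\rangle$ in the Weyl group of $\mathbf G$. It reverses both $[1,n]$ and $[n+1,2n]$. So it is a reflection of the $2n$-gon, and it commutes with $*$. The sets $w_KJ(r,c)$ and $[n]$ therefore form a $*$-stable maximal weakly separated collection.

These sets are the labels of a reduced symmetric graph $G$ [OPS, Kar20], whose quiver is the one above up to reversing all arrows. (Compare the co-rectangles seed of [Wan].) The central faces are $\varnothing$ and the $(c,c)$. The faces with $r>c$ form a connected set containing left boundary faces, so they are the left faces.

For $r\ge c$ put $i=n-r+c$, so that $1\le c\le i\le n$. Write $x_{c,i}$ for the variable of this face. Its label is
$$I(c,i)=[1,n-i]\cup[n-i+c+1,n]\cup[2n-c+1,2n].$$
The face is mutable when $c<i$. By Definition 1.2, its exchange binomial is then
$$x_{c-1,i}\,x_{c,i-1}^{\,a}\,x_{c+1,i+1}^{\,b}+x_{c+1,i}\,x_{c-1,i-1}^{\,a}\,x_{c,i+1}^{\,b}.\tag{5.1}$$
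Here $x_{0,\bullet}=1$, $a=-\langle\alpha_{i-1}^\vee,\alpha_i\rangle$ and $b=-\langle\alpha_{i+1}^\vee,\alpha_i\rangle$, with $b=0$ for $i=n$. For $(c,i)=(1,n)$, the second monomial has an extra factor $x_\varnothing$. All these binomials are homogeneous on $\widehat X$.

*The minors.* Apply Theorem 2.2 to the reduced word
$$w=(s_ns_{n-1}\cdots s_1)(s_n\cdots s_2)\cdots(s_n).$$
Then $N(w)$ is the unipotent radical of the parabolic subgroup for $\omega_n$. Taking the first $n$ rows identifies it with the slice $x_\varnothing=1$ of $\widehat X$.

Index by $(c,i)$ the position $k$ of the letter $s_i$ in the $c$th factor. The binomials of Theorem 2.2 are then exactly (5.1) with $x_\varnothing=1$.

The $d$th factor of $w$ sends $d$ to $n+1$, lowers the elements of $[d+1,n]$ by one, raises those of $[n+1,2n-d]$ by one, and fixes those below $d$. It follows that
$$w_k[i]=[1,i-c]\cup[n+1,n+c].$$

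The product $w_Kw_k$ is length-additive, and $\bar w_K$ normalizes $N(w)$. So the automorphism $g\mapsto\bar w_K^{-1}g\bar w_K$ of $N(w)$ pulls $D_k$ back to $\Delta_{w_K\omega_i,\,w_Kw_k\omega_i}$. This is the minor with rows $[n-i+1,n]$ and columns $[n-i+c+1,n]\cup[2n-c+1,2n]$, or the Pfaffian $p_{I(c,n)}$ when $i=n$ in type $B$.

The upper left $n\times n$ block of $g\in N(w)$ is the identity. As in [SSBW, §5.2], the minor is therefore the Plücker coordinate $\Delta_{I(c,i)}$. So the pullback of $D_k$ is $x_{c,i}$.

By Theorem 2.2 and homogeneity, $\mathbb C[\widehat X]\subset\mathcal A(\Sigma_G)$, and every cluster variable lies in $\mathbb C[\widehat X][x_\varnothing^{-1}]$.

*Regularity along $x_\varnothing=0$.* The ring $\mathbb C[\widehat X]$ is factorial, and its nonzero linear forms are prime. Since $x_\varnothing$ is frozen, it does not occur in the denominator of a cluster variable. So it suffices to show that $x_\varnothing$ divides no $x_{c,i}$.

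This is clear when $x_{c,i}$ is linear. Otherwise we are in type $B$, and the label $I$ contains some pair $\{a,a'\}$ and misses some pair $\{b,b'\}$. The Weyl group reflections $(a\ a')$ and $(b\ b')$ fix $\Delta_I$ up to sign, and they move $p_{[n]}$ to two other Pfaffians. If $p_{[n]}$ divided the quadric $\Delta_I$, then three distinct Pfaffians would divide it, which is impossible. ∎

## 6. The proof of Theorem 1.3

### 6.1. The cluster algebra equals its upper cluster algebra

We adapt to symmetric graphs the recursion of Muller and Speyer [MS16]; see also [GL24].

**Proposition 6.1.** *For every reduced symmetric graph $G$, the principal part $\beta(G)$ of either exchange matrix is good.*

*Proof.* By Section 4, the claim depends only on the trip permutation $f$. We use induction on $n$ plus the number of faces. The case $n=0$ is trivial. Deleting a symmetric pair of lollipops does not change $\beta(G)$, so we assume $a<f(a)<a+2n$ for all $a$.

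Let $t=\min_a(f(a)-a)$. By symmetry, $t\le f(a)-a\le2n-t$ for all $a$, and so $t\le n$. Choose $i$ with $f(i)=i+t$, and if possible with $2i+t\not\equiv0\pmod{2n}$.

Then $f(i)<f(i+1)$, and $g=fr_i$ is bounded. We may assume that $G$ is a graph $G_g$ for $g$ with source bridges added on the arcs $\pm i$. The adjacent arcs are not covered, so the faces on either side of these bridges are boundary faces.

*Case 1: $t=1$.* Then $G_g$ has a lollipop at $i+1$. The face of $G_g$ on the arc $i$ also meets the arc $i+1$, so it remains a boundary face. The same holds for its reflection. Hence $\beta(G)=\beta(G_g)$, which is good.

*Case 2: $t\ge2$ and $g^{-1}(i)<g^{-1}(i+1)$.* Now $g$ has no fixed points modulo $2n$, so $h=r_ig$ is bounded. We may take $G_g$ to be a graph $G_h$ with target bridges added on the arcs $\pm i$.

In $G$, the two bridges on the arc $i$ bound a square face. Let $k$ be its index in the seed. Three of its neighbors are boundary faces. The fourth, with index $j$, is the face of $G_h$ on that arc.

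So $k$ has at most one neighbor in $\beta(G)$, and $\beta(G)\setminus k=\beta(G_g)$. If $j$ is mutable, then $\beta(G)\setminus\{j,k\}=\beta(G_h)$. Lemma 2.1 applies.

*Case 3: $t\ge2$ and $g^{-1}(i)>g^{-1}(i+1)$.* Add target bridges to $G_g$ instead of source bridges. The resulting graph has the same number of faces as $G$, the same interior faces, and the same arrows between interior faces. So we may replace $f$ by its trip permutation $f^\sharp=r_ifr_i$ and start again.

It remains to see that Case 3 cannot recur forever. We have $f^\sharp(i+1)=r_i(i+t)$. Since $2\le t\le n$, we have $i+t\not\equiv i\pmod{2n}$. Hence $r_i(i+t)\le i+t$ unless $2i+t\equiv0\pmod{2n}$, and so $t$ decreases outside that exceptional case.

In the exceptional case, $f^\sharp(i+1)=(i+1)+t$, and $2(i+1)+t\equiv2\not\equiv0\pmod{2n}$ because $n\ge t\ge2$. So either $t$ has decreased, or the next step is not exceptional. Thus $t$ decreases at least once in every two steps. ∎

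### 6.2. Descending from the dense stratum

*Proof of Theorem 1.3.* By Lemma 3.3, the variables of $\Sigma_G$ are algebraically independent on $\widehat\Pi_f^\circ$. The same lemma shows that $\mathbb C[\widehat\Pi_f^\circ]$ is generated by the restrictions of elements of $\mathbb C[\widehat X]$ and the inverses of the frozen variables. Using Lemma 3.4, extend $G$ by symmetric source bridges to a graph $G^{\rm top}$ with trip permutation $a\mapsto a+n$.

*The inclusion $\mathcal A(\Sigma_G)\subset\mathbb C[\widehat\Pi_f^\circ]$.* By Lemma 3.5(1), the interior faces of $G$ have the same exchange binomials in $\Sigma_G$ and in $\Sigma_{G^{\rm top}}$. This property persists under mutations at those faces. So each cluster variable of $\Sigma_G$ is the restriction of a cluster variable of $\Sigma_{G^{\rm top}}$. The latter lies in $\mathbb C[\widehat X]$ by Proposition 5.1.

*The inclusion $\mathbb C[\widehat\Pi_f^\circ]\subset\mathcal U(\Sigma_G)$.* Let $\varphi\in\mathbb C[\widehat X]$. We claim that its restriction to $\widehat\Pi_f$ is a Laurent polynomial in every seed mutation equivalent to $\Sigma_G$. For $G^{\rm top}$ this is Proposition 5.1. We assume the claim for the graph $G^+$ of Lemma 3.5 and prove it for $G$.

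Let $z=(z_1,\dots,z_d)$ be the extended cluster obtained from $\Sigma_G$ by some sequence of mutations. By the previous paragraph, we may regard the $z_j$ as elements of $\mathbb C[\widehat X]$. The same mutations of $\Sigma_{G^+}$ give the extended cluster $(z,y)$. Hence on $\widehat\Pi_{f^+}$ we have
$$y^m\,z^{\mathbf a}\,\varphi=Q(z,y),$$
where $z^{\mathbf a}$ is a monomial, $Q$ is a polynomial, and $m\ge0$ is minimal.

Restrict this identity to $\widehat\Pi_f\subset\widehat\Pi_{f^+}$, where $y=0$ and the $z_j$ are algebraically independent. If $m>0$, then $Q(z,0)$ is the zero polynomial. So $y$ divides $Q$, contrary to minimality. Therefore $m=0$, and $\varphi=Q(z,0)/z^{\mathbf a}$ on $\widehat\Pi_f$. This proves the claim.

In particular, the variables of $\Sigma_G$ generate the function field, and
$$\mathcal A(\Sigma_G)\subset\mathbb C[\widehat\Pi_f^\circ]\subset\mathcal U(\Sigma_G).$$
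The outer terms agree by Proposition 6.1. The last assertion of the theorem follows from Propositions 4.1 and 4.2. ∎

## 7. Applications

### 7.1. Positivity tests

Lusztig's totally nonnegative part $X_{\ge0}$ is the closure of the set of points represented by products of elements $\exp(tE_i)$ with $t>0$. Each graph gives a test for membership in one of its cells. The test uses $\dim\Pi_f^\circ+1$ homogeneous functions.

**Corollary 7.1.** *Let $G$ be a reduced symmetric graph with trip permutation $f$. A real point of $\Pi_f^\circ$ lies in $X_{\ge0}$ if and only if it has a representative in $\widehat X$ at which all $x_F$ are positive.*

*Proof.* A point $L\in X_{\ge0}$ has a representative at which all $\langle J\rangle$ and all $p_I$ are nonnegative. If $L\in\Pi_f^\circ$, then $Y_L$ lies in the positroid cell of $\tilde f$. There every Plücker coordinate that is not identically zero on $P^\circ_{\tilde f}$ is positive. So all $x_F$ are positive.

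By Theorem 1.3, the locus where all $x_F$ are positive is the positive orthant of a torus. Its image is thus a connected set of real points of $\Pi_f^\circ$ containing $\Pi_f^\circ\cap X_{\ge0}$. The latter is a connected component of the real points [Rie], so the two sets coincide. ∎

### 7.2. Pfaffians as cluster variables

Every $*$-stable weakly separated collection extends to the set of labels of a reduced symmetric graph for the dense stratum [Kar20]. Combining this with Theorem 1.3 and the positivity theorem of [GHKK] gives the following.

**Corollary 7.2.** *On the dense stratum of $OG(n,2n+1)$, every Pfaffian $p_I$ is a cluster variable or a frozen variable. Pfaffians with pairwise weakly separated indices lie in a common extended cluster. Each $p_I$ is a Laurent polynomial with nonnegative integer coefficients in the variables of every reduced symmetric graph for this stratum.*
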